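\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,parskip}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\T{\mathbb{T}}
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\cH{\mathcal{H}^{N-1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[A nonlocal diffusion with moving jump heights]{Wellposedness of a nonlocal diffusion of image processing: a correction and an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fractional regularization of the Perona--Malik equation with discontinuous initial data. The existence and stability theorems of Guidotti and Shao are shown to be false as stated, because they require the heights of the jumps to stay fixed. Once the heights may move, local existence and uniqueness hold for all of their data and every $\e\in(0,1)$, and small perturbations of a piecewise constant state converge exponentially to a piecewise constant state. The proof uses energy inequalities, classical interior estimates and one contraction.
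\end{abstract}
\maketitle

\section{\bf Introduction}

Perona and Malik \cite{PM} proposed to denoise an image by a diffusion that slows down where the gradient is large. Their equation is ill-posed \cite{Kic}. Guidotti and Lambers \cite{GL} replaced the gradient in its coefficient by a derivative of order $1-\e$. The resulting equation is parabolic, but it degenerates along the jump set $\Gamma$ of a discontinuous image. Guidotti \cite{G} showed that even the linearized problem then admits several inequivalent interpretations.

The closest work to ours is that of Guidotti and Shao \cite{GS}. They consider data $H+w_0$, where $H$ is piecewise constant and $w_0$ lies in a weighted space $E_{1/p}$ of functions vanishing on $\Gamma$. Their Theorems 3.14 and 3.19 assert local existence and uniqueness in $H+E_{1/p}$. Their Theorem 4.6 asserts exponential convergence to $H$ for small $w_0$. (We refer throughout to the arXiv version.)

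\emph{These statements are false, so we cannot prove them as written.} For the last one the reason is immediate: the equation conserves $\int u$, so $u$ cannot tend to $H$ unless $\int w_0=0$. The local statements fail too. A nonnegative bump diffuses up to $\Gamma$ instantly and changes the value of $u$ there, so the solution leaves $H+E_{1/p}$ at once.

We prove the corrected statements. They cover all data and parameters of \cite{GS}, and also $\e=1/2$. The solution class is enlarged so that the one-sided values on $\Gamma$ can evolve, and the limit $H$ is replaced by $H$ plus the componentwise mean of $w_0$. Convergence takes place in a weighted $C^1$-norm. For $\e>1/2$, which includes the range of \cite[Theorem 4.6]{GS}, it also takes place in the unweighted $C^1$-norm of each component. As in \cite{GS}, uniqueness refers to a specified class. Ours consists of the solutions with no flux through $\Gamma$, and it contains theirs. We know of no earlier correction or alternative proof.

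The main simplification is that the analysis at $\Gamma$ needs only the size of the coefficient, $a\sim\operatorname{dist}(\cdot,\Gamma)^{2-2\e}$. No singular manifolds, $\mathcal R$-bounds, semigroups or derivatives of $a$ occur. Both dimensions are treated together, and a single contraction yields local and global existence.

The size of $a$ and the use of weights adapted to $\Gamma$ come from \cite{G,GS}. The zero-flux interpretation is the ``split'' linear flow of \cite{G}. The techniques are De Giorgi's iteration \cite{DG} and Campanato's comparison argument \cite{Cam}. Reaching a boundary from the interior Harnack inequality is familiar from Krylov's work \cite{Kry}. Sobolev theories for related degenerate operators are developed in \cite{DPT,MNS}; we do not use them.

Section 2 contains the linear estimate. Section 3 gives local well-posedness (Theorem \ref{local}) and the counterexample (Theorem \ref{false}). Section 4 gives global existence and convergence (Theorems \ref{global} and \ref{C1}).

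\subsection{Notations}
We fix $N\in\{1,2\}$, $\e\in(0,1)$ and $\alpha\in(0,\e)$. The letters $c,C$ denote positive constants, and $f\sim g$ means $cg\le f\le Cg$. We write $\|\cdot\|_q$ for the spatial $L_q$-norm and $f_+=\max\{f,0\}$.

\section{\bf Maximal Regularity in a Weighted H\"older Framework}

\subsection{The problem on the torus}
On $\T=\R^N/(2\mathbb Z)^N$ we consider
\begin{equation}\label{PM}
\partial_tu=\dv\bigl(a(u)\nabla u\bigr),\qquad u(0)=u_0,\qquad a(u)=\frac1{1+|Ku|^2}.
\end{equation}
As in \cite{GS}, $Ku=G*Du$ if $N=1$ and $Ku=G*|Du|$ if $N=2$. Here $Du$ is the distributional gradient, and $G$ has Fourier coefficients $|k|^{-\e}$ for $k\neq0$. The zeroth coefficient is immaterial. By \cite[Chapter VII, Theorem 2.17]{SW}, $G$ is smooth away from $0$, and $G-c|x|^{\e-N}$ is smooth near $0$ for some $c>0$.

Let $\Gamma\subset\T$ be a compact $C^2$ hypersurface (a finite set if $N=1$), and put
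\[
M=\T\setminus\Gamma,\qquad d=\min\{\operatorname{dist}(\cdot,\Gamma),1\}.
\]
We assume that the two sides of $\Gamma$ belong to different components of $M$, as they do when $\Gamma$ is the jump set of a piecewise constant function. If $\Gamma$ is empty, then $d=1$ and all statements about $\Gamma$ are void.

The letter $\Omega$ denotes any component of $M$. The function $\bar v$ equals, on each $\Omega$, the mean of $v$ over $\Omega$. Fix $r_0\in(0,1/4)$ so small that, within distance $4r_0$ of any of its points, $\Gamma$ is a graph of slope at most $1/10$ over the tangent. For $x_0\in\partial\Omega$ and $r\le r_0$ let
\[
Q_r=Q_r(t_0,x_0)=(t_0-r^{2\e},t_0]\times\bigl(B_r(x_0)\cap\Omega\bigr),\qquad
\langle f\rangle_r^2=\frac1{|Q_r|}\iint_{Q_r}f^2 .
\]

\subsection{Weighted function spaces}
We write $C^{1+\alpha}(\overline M)$ for the functions that belong to $C^{1+\alpha}(\overline\Omega)$ for each $\Omega$ separately, and similarly $C^\alpha(\overline M)$. Put
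\[
|f|_\alpha=\sup_{x\in M}\|f(x+d(x)\,\cdot)\|_{C^\alpha(B_{1/4})}.
\]
This is an algebra norm, and using $B_{1/2}$ gives an equivalent one. For $0<\beta<1$ let $X_\beta$ be the Banach space of all $v\in C^1(M)$ with
\[
\|v\|_{X_\beta}=\sup|v|+\sup d^{1-\beta}|\nabla v|<\infty .
\]
Integration along paths that first move away from $\Gamma$ gives
\begin{equation}\label{holder}
\|v-\bar v\|_{C^\beta(\overline\Omega)}\le C\sup d^{1-\beta}|\nabla v|.
\end{equation}
Hence $v\in X_\beta$ has a jump $[v]\in C^\beta(\Gamma)$ in the direction of a unit normal $\nu$, and
\begin{equation}\label{Dv}
Dv=[v]\,\nu\,\cH|_\Gamma+\nabla v\,dx .
\end{equation}
The energy space is $V=\{v\in H^1_{loc}(M): v,\ d^{1-\e}\nabla v\in L_2(M)\}$.

\begin{lem}\label{sob}
Let $D=\{x_N>\phi(x')\}$, where $\phi(0)=0$ and $\operatorname{Lip}\phi\le1/10$, and let $d$ be the distance to $\partial D$. There is $q>2$ such that $\|v\|_q\le C\|d^{1-\e}\nabla v\|_2$ for all $v\in H^1_{loc}(D)$ that vanish outside $B_1$.
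\end{lem}

\begin{proof}
Hardy's inequality $\int_0^\infty y^{-\e}f^2\le C\int_0^\infty y^{2-\e}f'^2$, applied on vertical lines, bounds $\|d^{-\e/2}v\|_2$ by the right-hand side. Since $|\nabla(dv)|\le|v|+d|\nabla v|$, Sobolev's inequality bounds $\|dv\|_4$ as well. Now apply H\"older's inequality to
\[
|v|=|dv|^\theta\,|d^{-\e/2}v|^{1-\theta},\qquad \theta=\e/(2+\e).\qedhere
\]
\end{proof}

A partition of unity gives $V\hookrightarrow L_q(M)$. Together with Rellich's theorem on compact subsets of $M$, this shows that $V\hookrightarrow L_2(M)$ is compact. The usual argument by contradiction then yields
\begin{equation}\label{poinc}
\|v-\bar v\|_2\le C\|d^{1-\e}\nabla v\|_2,\qquad v\in V.
\end{equation}

\subsection{Estimates at the edge}
We study the linear equation
\begin{equation}\label{L}
\partial_tz=\dv\bigl(a(\nabla z+F)\bigr),
\end{equation}
where $a(t,x)$ is measurable and, for some $\Lambda\ge1$,
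\begin{equation}\label{A}
a=d^{2-2\e}/b,\qquad b\ge1/\Lambda,\qquad |b(t)|_\alpha\le\Lambda\quad\text{for all }t.
\end{equation}
A solution on a time interval $J$ is a function $z\in L_2(J;V)\cap H^1(J;V')$ with
\[
\frac{d}{dt}\int_M z\varphi+\int_M a(\nabla z+F)\cdot\nabla\varphi=0,\qquad\varphi\in V.
\]
Test functions need not vanish on $\Gamma$, nor match across it. This expresses that there is no flux through $\Gamma$, and it implies that $\bar z$ is constant in time. A solution \emph{in $Q_r$} is defined by using only test functions that vanish outside $B_r(x_0)\cap\Omega$.

We use three standard results. The last two concern only uniformly parabolic equations, away from any boundary.

\begin{itemize}
\item[(L)] (Lions \cite[Chapter 3]{LM}.) If $z(0)\in L_2$ and $d^{1-\e}F\in L_2(J\times M)$, then \eqref{L} has exactly one solution.
\item[(H)] (Moser \cite{Mo}.) Let $h\ge0$ solve $\partial_th=\dv(a\nabla h)$ in $(0,T]\times B_{2R}$, with $a\sim1$ measurable, and let $0<t_1<t_2\le T$. Then $h(t_1,x)\le Ch(t,y)$ for $x,y\in B_R$ and $t\in[t_2,T]$.
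\item[(S)] (Schauder estimate for data measurable in time.) Let $z$ be a weak solution of $\partial_tz=\dv(a\nabla z+f)$ in $W=(-1,0]\times B_{1/2}$, where $a\sim1$ and $a(t),f(t)$ are bounded in $C^\alpha(B_{1/2})$. Then
\[
\|\nabla z\|_{C^{\alpha/2,\alpha}((-1/2,0]\times B_{1/4})}\le C\bigl(\|z\|_{L_2(W)}+\sup_t\|f(t)\|_{C^\alpha}\bigr),
\]
where $C$ depends only on $\alpha$ and the bounds for $a$.
\end{itemize}
For (S) see \cite{Lie} and \cite[Theorem 2.1, Proposition 4.1]{DZ}. The form above follows from the a priori estimate there by interpolation and by mollifying $a$ and $f$.

Let $0\le\zeta\le1$ be a Lipschitz cut-off vanishing at the initial time, and let $v=z-k$ or $v=(z-k)_+$ with $k\in\R$. Testing \eqref{L} with $\zeta^2v$ gives
\begin{multline}\label{en}
\sup_t\|\zeta v\|_2^2+\iint d^{2-2\e}|\nabla(\zeta v)|^2\\
\le C\iint\bigl(|\partial_t\zeta|+d^{2-2\e}|\nabla\zeta|^2\bigr)v^2+C\iint d^{2-2\e}\zeta^2|F|^2 .
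\end{multline}

\begin{lem}\label{edge}
Let $h$ solve \eqref{L} in $Q_r$ with $F=0$. Let $\nu$ be the inner normal at $x_0$, and put $P=(t_0-(3r/4)^{2\e},x_0+r\nu/4)$. There are $c,C,\gamma>0$, depending only on $N,\e,\Lambda$, such that
\begin{itemize}
\item[(i)] $\sup_{Q_{r/2}}h\le C\langle h_+\rangle_r$;
\item[(ii)] $\inf_{Q_{r/4}}h\ge c\,h(P)$ if $h\ge0$ in $Q_r$;
\item[(iii)] $\osc_{Q_{\lambda r}}h\le C\lambda^\gamma\langle h\rangle_r$ for $0<\lambda\le1/2$.
\end{itemize}
\end{lem}

\begin{proof}
The scaling $(t,x)\mapsto(t/r^{2\e},x/r)$ preserves the condition $a\sim d^{2-2\e}$, which is all that we use. So let $r=1$.

(i) Put $\kappa=4-4/q>2$. H\"older's inequality gives
\[
\iint|f|^\kappa\le\sup_t\|f\|_2^{\kappa-2}\int\|f\|_q^2\,dt .
\]
By Lemma \ref{sob}, the left side of \eqref{en} therefore controls $\|\zeta v\|^2_{L_\kappa(Q_1)}$. For $k>0$ and $j\ge0$ set
\[
k_j=k(1-2^{-j}),\qquad R_j=\tfrac12+2^{-j-1},\qquad U_j=k^{-2}\iint_{Q_{R_j}}(h-k_j)_+^2 .
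\]
Use \eqref{en} with $v=(h-k_{j+1})_+$ and a cut-off between $Q_{R_{j+1}}$ and $Q_{R_j}$. It gives $\|v\|^2_{L_\kappa(Q_{R_{j+1}})}\le C4^jk^2U_j$. By Chebyshev's inequality, $\{v>0\}\cap Q_{R_j}$ has measure at most $4^{j+1}U_j$. H\"older's inequality now yields
\[
U_{j+1}\le C16^jU_j^{\,2-2/\kappa}.
\]
The exponent exceeds $1$, so $U_j\to0$ if $U_0$ is below a fixed constant. This is the case when $k>C\langle h_+\rangle_1$.

(ii) Let $\delta>0$ be small. Away from $\Gamma$ the equation is uniformly parabolic. Applying (H) along a chain of balls, whose number depends only on $\delta$, gives
\[
h\ge m:=c_\delta h(P)\quad\text{on }Q_{1/2}\cap\{d\ge\delta\}.
\]
In $Q_{1/2}$ the function $(m-h)_+$ is thus at most $m$, and it vanishes outside a layer of measure at most $C\delta$. By (i), applied to $m-h$, we have $m-h\le C\delta^{1/2}m$ on $Q_{1/4}$. Choose $\delta$ with $C\delta^{1/2}\le1/2$.

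(iii) By (i), $|h|\le C\langle h\rangle_1$ on $Q_{1/2}$. For $R\le1/2$ apply (ii) in $Q_R$ to $h-\inf_{Q_R}h$ and to $\sup_{Q_R}h-h$. Adding the results gives $\osc_{Q_{R/4}}h\le(1-c)\osc_{Q_R}h$. Now iterate.
\end{proof}

\subsection{Maximal regularity}
By \eqref{poinc} there is $\omega>0$ such that $\int a|\nabla v|^2\ge4\omega\|v-\bar v\|_2^2$ whenever \eqref{A} holds. Let
\begin{equation}\label{beta}
0<2\beta<\min\{\gamma,\alpha,1-\e\}.
\end{equation}
For a vector field $F$ on $(0,T]\times M$, extended by zero to $t\le0$, put
\[
\|F\|_Y=\sup_{0<t\le T}e^{\omega t}\Bigl(|d^{1-2\beta}F(t)|_\alpha+\sup_{\Omega,\,x_0,\,r}r^{-N/2-2\beta}\|d^{1-\e}F\|_{L_2(Q_r(t,x_0))}\Bigr).
\]

\begin{prop}\label{MR}
Assume \eqref{A} and \eqref{beta}. Let $z$ solve \eqref{L} on $[0,T]$ with $z(0)=z_0\in C^{1+\alpha}(\overline M)$, and let $A=\|\nabla z_0\|_{C^\alpha(\overline M)}+\|F\|_Y$. Then, with $C$ independent of $T$,
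\begin{gather}
\|\nabla z\|_Y\le CA,\qquad\|z(t)-\bar z_0\|_{X_\beta}\le CAe^{-\omega t},\label{MR1}\\
\|z(t)-z(s)\|_{X_\beta}\le CA\min\{1,|t-s|\}^{\beta/2}.\label{MR2}
\end{gather}
\end{prop}

\begin{proof}
We may assume $\bar z=0$. Fix $t_0\in(0,T]$ and put $m=Ae^{-\omega t_0}$.

\emph{Step 1: large scales.} Covering $\Gamma$ by finitely many balls shows that the $L_2$-norm of $d^{1-\e}F$ over $(t-1,t)\times M$ is at most $CAe^{-\omega t}$. Testing with $z$ gives
\[
\frac d{dt}\|z\|_2^2+\int a|\nabla z|^2\le\int a|F|^2 .
\]
Gronwall's lemma and the choice of $\omega$ yield $\|z(t)\|_2\le CAe^{-\omega t}$. Integrating the same inequality then gives
\begin{equation}\label{large}
\int_{(t_0-1)_+}^{t_0}\int a|\nabla z|^2\le Cm^2 .
\end{equation}
For $t<0$ we now set $z=z_0$, $F=-\nabla z_0$ and $a=d^{2-2\e}$. Then \eqref{L} holds across $t=0$, so the initial time needs no separate treatment. For $t\in(t_0-1,t_0]$ and $Q_r=Q_r(t_0,x_0)$ we have
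\[
\|z(t)\|_2+|d^{1-2\beta}F(t)|_\alpha\le Cm,\qquad\iint_{Q_r}a|F|^2\le Cm^2r^{N+4\beta}.
\]

\emph{Step 2: the edge.} Let $\psi(r)=\min_{k\in\R}\langle z-k\rangle_r$. Let $g$ solve \eqref{L} with $1_{Q_r}F$ in place of $F$, starting from $0$ at time $t_0-r^{2\e}$. Testing with $g$ gives $\|g(t)\|_2^2\le Cm^2r^{N+4\beta}$, and hence $\langle g\rangle_r\le Cmr^{2\beta}$. Lemma \ref{edge}(iii) applies to $z-g-k$ and shows that
\[
\psi(\lambda r)\le C\lambda^\gamma\psi(r)+C_\lambda mr^{2\beta}.
\]
Fix $\lambda$ with $C\lambda^\gamma\le\lambda^{2\beta}/2$ and iterate, starting from $\psi(r_0)\le Cm$. This gives
\begin{equation}\label{psi}
\psi(r)\le Cmr^{2\beta},\qquad r\le r_0.
\end{equation}
By \eqref{en},
\begin{equation}\label{cacc}
\|d^{1-\e}\nabla z\|_{L_2(Q_{r/2})}\le Cr^{N/2}\psi(r)+C\|d^{1-\e}F\|_{L_2(Q_r)}\le Cmr^{N/2+2\beta}.
\end{equation}
Together with \eqref{large} for radii above $r_0/2$, this bounds the integral part of $\|\nabla z\|_Y$.

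\emph{Step 3: the interior.} Let $x\in\Omega$ and $\rho=d(x)$, and put
\[
\tilde z(t,y)=z(t_0+\rho^{2\e}t,x+\rho y)-k,\qquad(t,y)\in W.
\]
If $2\rho\le r_0$, the corresponding cylinder lies in $Q_{2\rho}(t_0,x_0)$, where $x_0\in\Gamma$ is nearest to $x$. By \eqref{psi}, a suitable $k$ then gives
\[
\|\tilde z\|_{L_2(W)}\le C\psi(2\rho)\le Cm\rho^{2\beta}.
\]
If $2\rho>r_0$, the final bound holds with $k=0$ by Step 1. The function $\tilde z$ solves an equation as in (S), with coefficient $\tilde a=\rho^{2\e-2}a$ and with $f=\tilde a\rho F$. The $C^\alpha$-norm of $f$ is at most $Cm\rho^{2\beta}$. So (S) gives $|d^{1-2\beta}\nabla z(t_0)|_\alpha\le Cm$. With \eqref{holder}, this proves \eqref{MR1}.

For $0\le s\le t_0$, the time regularity in (S) and the bound just proved give
\[
\rho^{1-2\beta}|\nabla z(t_0,x)-\nabla z(s,x)|\le CA\min\Bigl\{1,\frac{t_0-s}{\rho^{2\e}}\Bigr\}^{\alpha/2}\le CA\rho^{-\beta}\min\{1,t_0-s\}^{\beta/2}.
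\]
Since $z(t_0)-z(s)$ has mean zero on each component, \eqref{holder} yields \eqref{MR2}.
\end{proof}

\section{\bf Local Well-posedness of the Nonlinear Model}

\subsection{The diffusion coefficient}
Write $a(v)=d^{2-2\e}/b(v)$, so that
\[
b(v)=d^{2-2\e}+(d^{1-\e}Kv)^2 .
\]

\begin{lem}\label{coef}
Let $0<\beta<1-\e$. The following hold uniformly on bounded subsets of $X_\beta$.
\begin{itemize}
\item[(i)] $|b(v)|_\alpha\le C$ and $|b(v_1)-b(v_2)|_\alpha\le C\|v_1-v_2\|_{X_\beta}$.
\item[(ii)] If $d(x)\le r_0$ and $x_0\in\Gamma$ is nearest to $x$, then $b(v)(x)=c\,[v](x_0)^2+O(d(x)^\beta)$.
\end{itemize}
In particular, $\inf b(v)>0$ if $[v]$ has no zeros.
\end{lem}

\begin{proof}
Let $0\le\theta<1-\e$. Let $\mu$ be a signed measure on $\T$ with $|\mu|\le Cd^{\theta-1}dx$ on $M$ and $|\mu|(B_r)\le Cr^{N-1+\theta}$ for all balls. We claim that
\begin{equation}\label{pot}
|d^{1-\e-\theta}\,G*\mu|_\alpha\le C .
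\end{equation}
Put $\rho=d(x)$, and estimate $G*\mu$ on $B_{\rho/4}(x)$. The part of $\mu$ inside $B_{\rho/2}(x)$ has density at most $C\rho^{\theta-1}$. Its contribution is controlled by
\[
\int_{B_\rho}|G|\le C\rho^\e,\qquad\int_\T|G(\cdot+\xi)-G|\le C|\xi|^\e .
\]
For the remaining part use $|\nabla^jG(y)|\le C|y|^{\e-N-j}$ and sum over dyadic annuli. For $j=0,1$, this bounds the $j$-th derivative of its potential by $C\rho^{\e-1+\theta-j}$. The claim follows.

The measure $\cH|_\Gamma$ satisfies the hypotheses with $\theta=0$. The measure $d^{\beta-1}dx$ satisfies them with $\theta=\beta$, hence also with $\theta=0$.

(i) By \eqref{Dv} and the triangle inequality, $Kv_1-Kv_2=G*\mu$, where
\[
|\mu|\le2\|v_1-v_2\|_{X_\beta}\bigl(\cH|_\Gamma+d^{\beta-1}dx\bigr).
\]
Apply \eqref{pot} with $\theta=0$, and use $K0=0$ and the algebra property of $|\cdot|_\alpha$.

(ii) By \eqref{pot} with $\theta=\beta$, the absolutely continuous part of $Dv$ contributes $O(\rho^\beta)$ to $\rho^{1-\e}Kv(x)$. If $N=1$, the jumps contribute $\pm c[v](x_0)+O(\rho^{1-\e})$.

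If $N=2$, choose coordinates with $x_0=0$ and $x=(0,\rho)$. Locally $\Gamma$ consists of the points $y=(s,\phi(s))$, with $\phi(s)=O(s^2)$ and $\phi'(s)=O(|s|)$. Then $|x-y|^2=(s^2+\rho^2)(1+O(|s|))$. Since $[v]\in C^\beta(\Gamma)$, the jump contributes
\[
c\rho^{1-\e}\int_{|s|<r_0}\frac{|[v](x_0)|+O(|s|^\beta)}{(s^2+\rho^2)^{1-\e/2}}\,ds+O(\rho^{1-\e})=c'|[v](x_0)|+O(\rho^\beta).
\]
Squaring gives (ii). The last assertion follows from (ii) and $b(v)\ge d^{2-2\e}$.
\end{proof}

\subsection{Existence and uniqueness}

\begin{definition}\label{sol}
A solution of \eqref{PM} on $[0,T]$ is a function $u\in C([0,T];X_\beta)$, for some $\beta>0$, such that $u(0)=u_0$, the jump $[u(t)]$ has no zeros for any $t$, and $u$ solves \eqref{L} with $a=a(u)$ and $F=0$.
\end{definition}

Since $C^\infty(\T)\subset V$, such a function also satisfies \eqref{PM} in the sense of distributions on the whole torus, with flux $a(u)\nabla u\,dx$.

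Fix a reference state $u_*\in C^{1+\alpha}(\overline M)$ whose jump has no zeros. By Lemma \ref{coef} we can make the following choices, in this order. First take $\Lambda$ such that $b(u_*)\ge2/\Lambda$ and $|b(u_*)|_\alpha\le\Lambda/2$. Next take $\beta$ as in \eqref{beta}. Finally take $\eta\in(0,1]$ such that $[v]$ has no zeros and $a(v)$ satisfies \eqref{A} whenever $\|v-u_*\|_{X_\beta}\le\eta$. Put
\[
\mathbb B=\{v\in C([0,T];X_\beta):\|v(t)-u_*\|_{X_\beta}\le\eta\text{ for all }t\}.
\]
Let $u_0\in C^{1+\alpha}(\overline M)$ and $A=\|\nabla u_0\|_{C^\alpha(\overline M)}$. For $v\in\mathbb B$ let $\Phi v$ solve \eqref{L} with $a=a(v)$, $F=0$ and initial value $u_0$. By Proposition \ref{MR}, $\Phi v\in C([0,T];X_\beta)$ and
\begin{equation}\label{self}
\|\nabla\Phi v\|_Y\le CA,\qquad\|\Phi v(t)-u_0\|_{X_\beta}\le C_*A\min\{1,t\}^{\beta/2}.
\end{equation}
The difference $z=\Phi v_1-\Phi v_2$ solves \eqref{L} with
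\[
z(0)=0,\qquad a=a(v_1),\qquad F=\frac{b(v_2)-b(v_1)}{b(v_2)}\,\nabla\Phi v_2 .
\]
Lemma \ref{coef}(i) and \eqref{self} give $\|F\|_Y\le CA\sup_{[0,T]}\|v_1-v_2\|_{X_\beta}$. A second use of Proposition \ref{MR} yields
\begin{equation}\label{contr}
\|z(t)-z(s)\|_{X_\beta}\le C_*A\min\{1,|t-s|\}^{\beta/2}\sup_{[0,T]}\|v_1-v_2\|_{X_\beta}.
\end{equation}
The constant $C_*$ is independent of $T$ and $u_0$. Taking $s=0$, we see that $\Phi$ is a contraction of $\mathbb B$ into itself provided
\begin{equation}\label{small}
\|u_0-u_*\|_{X_\beta}\le\eta/2\qquad\text{and}\qquad C_*A\min\{1,T\}^{\beta/2}\le\eta/2 .
\end{equation}
Its fixed point is a solution of \eqref{PM}.

\begin{theorem}\label{local}
Let $N\in\{1,2\}$ and $\e\in(0,1)$. Let $u_0\in C^{1+\alpha}(\overline M)$ have a jump without zeros. Then \eqref{PM} has a solution on $[0,T]$ for some $T>0$. On any interval $[0,T]$ it has at most one solution.
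\end{theorem}

\begin{proof}
With $u_*=u_0$, condition \eqref{small} holds for small $T$. This proves existence.

Let $u_1,u_2$ be two solutions. Their ranges are compact in a common space $X_\beta$. By Lemma \ref{coef}, $a(u_1)$ and $a(u_2)$ satisfy \eqref{A} with some $\Lambda$. Decrease $\beta$ so that \eqref{beta} holds. The proof of \eqref{contr} used only \eqref{A} and boundedness in $X_\beta$, so it applies with $v_i=\Phi v_i=u_i$.

Suppose that $z=u_1-u_2$ vanishes on $[0,s]$ for some $s\in[0,T)$. Applying \eqref{contr} on $[0,s+\tau]$ gives
\[
\sup_{[0,s+\tau]}\|z\|_{X_\beta}\le C\tau^{\beta/2}\sup_{[0,s+\tau]}\|z\|_{X_\beta}.
\]
Hence $z$ vanishes on $[0,s+\tau]$ for small $\tau$, and therefore on all of $[0,T]$.
\end{proof}

\subsection{The class with fixed jumps}
Let $H$ be constant on each component of $M$, with nonzero jump across all of $\Gamma$. Let $W_p^{k,\vartheta}$ be the completion of $C_c^\infty(M)$ in the norm $\sum_{i\le k}\|d^{\vartheta+i}\nabla^iw\|_p$. The spaces of \cite{GS} are
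\[
E_0=W_p^{0,\vartheta+2\e},\qquad E_1=W_p^{2,\vartheta},\qquad E_{1/p}=(E_0,E_1)_{1-1/p,p}.
\]
The hypotheses there imply one of the two conditions
\begin{equation}\label{par}
\vartheta\le-2,\quad p>N+2;\qquad\text{or}\qquad\vartheta=-2\e,\quad 2\e>2-1/p,\quad p>N+3 .
\end{equation}
The solutions asserted in \cite{GS} have the form $H+w$, with
\[
w\in L_p(0,T;E_1)\cap H^1_p(0,T;E_0)\subset C([0,T];E_{1/p}).
\]
(The piecewise constant summand allowed there is independent of time, so the initial condition forces it to be $H$.)

\begin{lem}\label{comp}
Assume \eqref{par}.
\begin{itemize}
\item[(i)] For small $\alpha>0$ we have $E_{1/p}\hookrightarrow C^{1+\alpha}(\T)$, and the elements of $E_{1/p}$ vanish on $\Gamma$.
\item[(ii)] Let $w\in C([0,T];E_{1/p})$, and let $u=H+w$ satisfy \eqref{PM} in the sense of distributions on $(0,T)\times M$. Then $u$ is a solution in the sense of Definition \ref{sol}.
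\end{itemize}
\end{lem}

\begin{proof}
(i) Let $\rho=d(x)$. The map $w\mapsto w(x+\rho\,\cdot)$ has norm at most $C\rho^{-\vartheta-2\e-N/p}$ from $E_0$ to $L_p(B_{1/2})$, and at most $C\rho^{-\vartheta-N/p}$ from $E_1$ to $W^2_p(B_{1/2})$. Since $p>N+2$, interpolation and Sobolev embedding give
\[
\|w(x+\rho\,\cdot)\|_{C^{1+\alpha}(B_{1/2})}\le C\rho^\mu\|w\|_{E_{1/p}},\qquad\mu=-\vartheta-\frac{N+2\e}p .
\]
Either alternative in \eqref{par} implies $\mu>1$. Take $\alpha\le\mu-1$. Then $|w|\le Cd^{1+\alpha}$ and $|\nabla w|\le Cd^\alpha$, and $\nabla w$ has uniformly bounded $C^\alpha$-seminorm on the balls $B_{\rho/2}(x)$. This proves (i).

(ii) By (i), $\nabla w$ is bounded and $[u]=[H]$, so $a(u)$ satisfies \eqref{A}. Let $\varphi\in V$ be bounded. Let $\chi_\delta$ be a cut-off that vanishes for $d\le\delta$ and equals $1$ for $d\ge2\delta$, with $|\nabla\chi_\delta|\le1/\delta$. Test the equation with $\chi_\delta\varphi$. The term containing $\nabla\chi_\delta$ is $O(\delta^{2-2\e})$, so it disappears as $\delta\to0$. By truncation, bounded functions are dense in $V$.
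\end{proof}

Thus Theorem \ref{local} applies to every datum $H+w_0$ of \cite{GS}, and its uniqueness assertion covers their class. If their $\Gamma$ has components across which $H$ does not jump, we first discard these; (i) shows that this is harmless. Existence in their class, however, fails.

\begin{theorem}\label{false}
Assume \eqref{par} and $\Gamma\ne\emptyset$. Let $w_0\in C_c^\infty(M)$ be nonnegative and not identically zero. For no $T>0$ does \eqref{PM} have a solution $H+w$ with $w\in C([0,T];E_{1/p})$ and $w(0)=w_0$, even in the sense of distributions on $(0,T)\times M$.

Consequently Theorems 3.14, 3.19 and 4.6 of \cite{GS} are false for every choice of parameters allowed there.
\end{theorem}

\begin{proof}
Suppose that $w$ exists. By Lemma \ref{comp}(ii) it solves \eqref{L} with $F=0$ and a coefficient satisfying \eqref{A}. Testing with $(-w)_+$ shows that $w\ge0$.

Choose $\Omega$ with $\int_\Omega w_0>0$. This integral is conserved, so $w(t)$ is positive somewhere in $\Omega$ for every $t$. By (H) and connectedness, $w>0$ on $(0,T]\times\Omega$. For $x_0\in\partial\Omega$ and small $r$, Lemma \ref{edge}(ii) now gives $\inf_{Q_{r/4}(T,x_0)}w>0$. But $w(T)$ is continuous and vanishes at $x_0$, a contradiction.

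Finally, such data belong to $E_{1/p}$ and can have arbitrarily small norm.
\end{proof}

\begin{remark}
The same proof applies to the linear equation with coefficient $a(H)$. Hence the maximal regularity statements \cite[Propositions 3.13 and 3.18]{GS} already fail. Their domain $E_1$ imposes both zero value and zero flux on $\Gamma$.
\end{remark}

\section{\bf Global Existence}

\subsection{Convergence to equilibrium}
The second inequality in \eqref{small} holds for every $T$ as soon as $A$ is small. No further stability argument is therefore needed.

\begin{theorem}\label{global}
Let $N\in\{1,2\}$ and $\e\in(0,1)$, and let $H$ be piecewise constant with jump set $\Gamma$. Then $H$ is a stationary solution of \eqref{PM}. There are $\delta,\beta,\omega,C>0$ such that, if $\|w_0\|_{C^{1+\alpha}(\overline M)}\le\delta$, the solution with $u_0=H+w_0$ exists for all $t\ge0$ and satisfies
\[
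\|u(t)-H-\bar w_0\|_{X_\beta}\le Ce^{-\omega t}\|w_0\|_{C^{1+\alpha}(\overline M)} .
\]
In particular, $u(t)\to H$ if and only if $w_0$ has mean zero on every component of $M$. The theorem applies to all sufficiently small $w_0\in E_{1/p}$.
\end{theorem}

\begin{proof}
The function $H$ is stationary because $\nabla H=0$ on $M$. Take $u_*=H$. Then $A\le\|w_0\|_{C^{1+\alpha}(\overline M)}$, so for small $\delta$ condition \eqref{small} holds for all $T$. By uniqueness the resulting solutions extend one another. The estimate is \eqref{MR1}, and the last assertion follows from Lemma \ref{comp}(i).
\end{proof}

\subsection{Convergence of the gradient}
It remains to remove the weight when $\e>1/2$. Nothing above depends on this subsection. We first treat a half-space with coordinates $(s,y)$, $y>0$, and cylinders $Q_r$ based at the origin. If $N=1$, the variable $s$ is absent. We differentiate along the boundary and integrate across it, a standard device for degenerate equations; compare \cite{DPT}.

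\begin{lem}\label{model}
Let $\e>1/2$, and let $a_0\in[1/\Lambda,\Lambda]$ be constant. Let $h$ solve $\partial_th=a_0\dv(y^{2-2\e}\nabla h)$ in $Q_r$. Then there is $\ell\in\operatorname{span}\{1,s\}$ such that
\[
|h-\ell|\le C\lambda^{2\e}\langle h\rangle_r\quad\text{in }Q_{\lambda r},\qquad0<\lambda\le1/2 .
\]
\end{lem}

\begin{proof}
Normalize $r=1$ and $\langle h\rangle_1=1$. Lemma \ref{edge} and the interior estimates bound a H\"older norm of $h$ in every smaller cylinder. Differences of $h$ in $s$, and backward differences in $t$, solve the same equation. Applying the H\"older bound repeatedly to difference quotients, as in \cite[Section 5.3]{CC}, shows that $h_t,h_s,h_{ss}$ are bounded and continuous up to $y=0$ in $Q_{1/2}$.

Since test functions need not vanish at $y=0$, the weak formulation gives
\[
a_0y^{2-2\e}h_y=\int_0^y\bigl(h_t-a_0\xi^{2-2\e}h_{ss}\bigr)(t,s,\xi)\,d\xi=O(y).
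\]
Thus $|h_y|\le Cy^{2\e-1}$. With $\ell=h(0)+h_s(0)s$ we obtain $|h-\ell|\le C(y^{2\e}+|t|+s^2)$.
\end{proof}

\begin{theorem}\label{C1}
If $\e>1/2$, the solution of Theorem \ref{global} satisfies
\[
\sup_M|\nabla u(t)|\le Ce^{-\omega t}\|w_0\|_{C^{1+\alpha}(\overline M)},\qquad t\ge1 .
\]
Hence $u(t)\to H+\bar w_0$ exponentially in the $C^1$-norm of each component of $M$.
\end{theorem}

\begin{proof}
Fix $t_0\ge1$ and $x_0\in\partial\Omega$, and put $m=e^{-\omega t_0}\|w_0\|_{C^{1+\alpha}(\overline M)}$. Let $\psi(r)=\min_k\langle u-k\rangle_r$. By Step 3 of the proof of Proposition \ref{MR}, it suffices to show that $\psi(r)\le Cmr$.

Choose coordinates in which $x_0=0$ and $\Omega$ is locally $\{x_2>\phi(x_1)\}$, with $\phi'(0)=0$. Flatten the boundary by $(s,y)=(x_1,x_2-\phi(x_1))$; for $N=1$ this step is void. The map preserves area and changes radii by at most a factor $2$, so we may work with flat cylinders.

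On $Q_r$ the Jacobian matrix is $I+O(r)$, and $d=y(1+O(r))$. By \eqref{holder} and \eqref{MR2}, the jump of $u$ varies by $O(r^{\e\beta})$ there. Fix an irrational $\sigma$ with $0<\sigma<\min\{\e\beta,2\e-1\}$. By Lemma \ref{coef}(ii), the equation becomes
\[
\partial_tu=\dv\bigl(y^{2-2\e}(a_0I+R)\nabla u\bigr),\qquad|R|\le Cr^\sigma\text{ on }Q_r,
\]
with a constant $a_0\in[1/\Lambda,\Lambda]$.

Let $g$ solve $\partial_tg=\dv\bigl(y^{2-2\e}(a_0\nabla g+R\nabla u)\bigr)$ in $Q_r$, with zero initial value and zero flux on the whole boundary of the half-ball. Testing with $g$ and using the first inequality in \eqref{cacc}, with $F=0$, gives $\langle g\rangle_r\le Cr^\sigma\psi(2r)$.

Let $E(r)$ be the minimum of $\langle u-\ell\rangle_r$ over $\ell\in\operatorname{span}\{1,s\}$. Every such $\ell$ solves the equation of Lemma \ref{model}, and so does $u-g-\ell$. Therefore
\begin{equation}\label{E}
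E(\lambda r)\le C\lambda^{2\e}E(r)+C_\lambda r^\sigma\psi(2r).
\end{equation}

Suppose that $\psi(r)\le Cmr^\theta$ for some $\theta\in[0,1)$ with $\theta+\sigma\ne1$. Since $\theta+\sigma<2\e$, iterating \eqref{E} with a fixed small $\lambda$ gives $E(r)\le Cmr^{\theta+\sigma}$. The slopes of the minimizing functions $\ell$ at radii $r$ and $r/2$ then differ by at most $Cmr^{\theta+\sigma-1}$. At a fixed radius the slope is at most $Cm$. Summing over dyadic radii, we obtain
\[
\psi(r)\le Cmr^{\min\{\theta+\sigma,\,1\}}.
\]
By Theorem \ref{global} we may start from $\theta=0$. Since $\sigma$ is irrational, no multiple of it equals $1$, and finitely many steps give $\psi(r)\le Cmr$.
\end{proof}

\end{document}
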